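# The span of the Jones polynomial of an alternating virtual link, one loop at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kamada's formula for the span of the Jones polynomial of a proper alternating virtual link diagram. We move the crossing weights of the Kauffman bracket onto the state loops. Only the loops of the all-$A$ state then have weights of positive degree, so the leading term can be read off. No smoothing is ever switched, and there is no induction. The same argument proves Kamada's formula for diagrams with one virtualized crossing, and extends it to several.

## 1. Introduction

For a virtual link diagram $D$, let $c(D)$ be the number of real crossings, $g(D)$ the supporting genus, and $m(D)$ the number of connected components. Let $\operatorname{span}(D)$ be the span of the Jones polynomial $f_D(A)$, which is an invariant of the virtual link [7]. The definitions are recalled in Section 2. The main theorem of Kamada's paper [5] is the following.

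**Theorem 1** ([5, Theorem 1.2]). *If $D$ is a proper alternating virtual link diagram, then*
$$\operatorname{span}(D)=4\bigl(c(D)-g(D)+m(D)-1\bigr).$$

To *virtualize* a real crossing is to replace it by a virtual one. The case $v=1$ of the next statement is Kamada's second theorem [5, Theorem 1.3].

**Theorem 2.** *Let $D$ be obtained from a proper alternating virtual link diagram by virtualizing $v$ real crossings, no two of which lie on a common face. Then*
$$\operatorname{span}(D)=4\bigl(c(D)-g(D)+m(D)-1\bigr)+2v.$$

### Previous proofs

For classical diagrams, Theorem 1 is due to Kauffman [6], Murasugi [10] and Thistlethwaite [12]. Kishino treated one virtualized crossing in a classical diagram (see [5, §1]).

The simplest previous proof of Theorem 1 that I know is Kauffman's argument, in the form Lickorish and Thistlethwaite gave it for adequate diagrams ([9], [8, Chapter 5]). Kamada's proof follows the same pattern. To show that the all-$A$ state $S_A$ alone supplies the top term of the bracket, one proves three things.

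1. Switching one smoothing in an arbitrary state changes the number of loops by at most one. In a virtual diagram the switch may merge two loops, split one, or rearrange one.
2. The first switch away from $S_A$ merges two loops.
3. By induction along a chain of switches, a state with $k\ge1$ $B$-smoothings has at most $|S_A|+k-2$ loops.

This bound is then converted into a degree estimate. After a crossing is virtualized, statement 2 can fail, and Kamada replaces it by a further analysis in pictures [5, Claim 4.3].

Later work widens the scope of this method. Okamura and Sakai [11] treat pseudo-adequate virtual diagrams. Boden and Karimi [1] and Boden, Karimi and Sikora [2] treat finer brackets of links in thickened surfaces. These papers also work by comparing neighbouring states. There are other routes to span formulas, through spanning trees [12] or ribbon graph polynomials [3, 4], but these must first translate the bracket into a graph polynomial.

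### What is new

We replace the comparison of neighbouring states by a regrouping of the state sum, identity (2) below. Statements 1 and 3 are no longer needed, and we never estimate the number of loops of a general state. In place of statement 2 we use the fact that a label cannot change exactly once along a closed curve. The argument applies equally to classical diagrams.

I have not found this argument, or Theorem 2 for $v\ge2$, in the literature. The plan of computing the two extreme degrees and then applying Euler's formula is Kauffman's. The identification of faces with the loops of the two extreme states is also standard [5, 6]. We prove it directly, without a checkerboard colouring. No result of the papers cited above is used to compute the span.

## 2. Definitions

Regard $D$ as a four-valent graph whose vertices are its $c=c(D)$ real crossings. Edges run straight through virtual crossings, and circles with no vertex are allowed. The number of components of this graph is $m(D)$. From now on, "crossing" means real crossing. The diagram is *alternating* if every edge joining crossings has one over end and one under end.

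**Turns and states.** At a crossing, name the four edge ends $h_0,h_1,h_2,h_3$ counterclockwise, with indices mod 4 and with $h_0,h_2$ on the over-strand. A *turn* is a pair $\{h_i,h_{i+1}\}$. It is an *$A$-turn* if $i$ is odd and a *$B$-turn* if $i$ is even.

A *state* $S$ chooses at each crossing either both $A$-turns (the $A$-smoothing) or both $B$-turns (the $B$-smoothing). This joins the edges into closed *loops*. We write $C\in S$ if $C$ is one of these loops, and $|S|$ for their number. The states $S_A$ and $S_B$ use only $A$-turns and only $B$-turns, respectively.

Put $\delta=-A^2-A^{-2}$, and let $k(S)$ be the number of $B$-smoothings in $S$. The Kauffman bracket is
$$\langle D\rangle=\sum_S A^{c-2k(S)}\,\delta^{|S|-1}.$$
The polynomial $f_D$ is $\langle D\rangle$ times a power of $-A^3$. So $\operatorname{span}(D)$ is the highest exponent in $\langle D\rangle$ minus the lowest. "Degree" will mean highest exponent.

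**Faces and genus.** Thicken the graph to an oriented surface $N$, respecting the counterclockwise order at each crossing. The *faces* of $D$ are the boundary circles of $N$, and $F(D)$ is their number. We direct them so that a face arriving at a crossing through $h_i$ leaves through $h_{i+1}$. Each turn then occurs exactly once among the faces. The diagram is *proper* if, at each crossing, the four turns lie on four different faces.

The supporting genus $g(D)$ is the least total genus of a closed oriented surface containing $N$. It is attained by capping every face with a disc. Since $\chi(N)=c-2c=-c$, Euler's formula gives
$$F(D)=c(D)+2m(D)-2g(D). \tag{1}$$

## 3. Proof of Theorem 1

**Lemma.** *Let $D$ be a virtual link diagram in which no loop of any state has exactly one $B$-turn or exactly one $A$-turn. Then*
$$\operatorname{span}(D)=2c+2\bigl(|S_A|+|S_B|\bigr)-4.$$

*Proof.* Let $b(C)$ be the number of $B$-turns on a loop $C$. A state $S$ has $2k(S)$ $B$-turns in all, so
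$$\delta\,\langle D\rangle=A^{c}\sum_S\ \prod_{C\in S}\bigl(\delta A^{-b(C)}\bigr). \tag{2}$$
The factor belonging to $C$ has degree $2-b(C)$. This is $2$ if $C$ is a loop of $S_A$. It is at most $0$ otherwise, because $b(C)\neq1$. The only state containing every loop of $S_A$ is $S_A$ itself. Hence its product has degree $2|S_A|$, and every other product has smaller degree.

Thus $\delta\langle D\rangle$ has highest exponent $c+2|S_A|$. Exchanging the two kinds of turn, and $A$ with $A^{-1}$, shows that its lowest exponent is $-c-2|S_B|$. Finally, the factor $\delta$ contributes $4$ to the span. ∎

*Proof of Theorem 1.* Let $D$ be proper and alternating.

**(a) The faces are the loops of $S_A$ together with the loops of $S_B$.** A face makes an $A$-turn exactly when it arrives on the under-strand. It then leaves on the over-strand, so it arrives at the next crossing on the under-strand again. Hence each face makes turns of one kind only. Since each turn occurs exactly once among the faces, (a) follows. (A circle with no crossing gives two faces, and one loop in each of $S_A$ and $S_B$.)

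**(b) No state loop has exactly one $B$-turn or exactly one $A$-turn.** Label each edge by the loop of $S_A$ that contains it. The label does not change at an $A$-turn. It does change at a $B$-turn, whose two ends belong to the two different $A$-turns at that crossing: by (a) and properness, these lie on different loops of $S_A$. Along a closed loop the label cannot change exactly once. The statement about $A$-turns follows in the same way, using $S_B$.

By (b) the Lemma applies. With (a) and (1), it gives
$$\operatorname{span}(D)=2c(D)+2F(D)-4=4\bigl(c(D)-g(D)+m(D)-1\bigr).\qquad ∎$$

## 4. Proof of Theorem 2

Let $E$ be the proper alternating diagram, and let $P$ be the set of $v$ crossings that are virtualized. The faces and state loops of $D$ are closed walks in $E$. They go straight, from $h_i$ to $h_{i+2}$, at the crossings in $P$, and they turn at all other crossings. We adapt the two steps above.

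**(a′) For $D$ we have $|S_A|+|S_B|=F(D)+v$.** Fix $p\in P$. Take the face of $E$ containing the turn $\{h_i,h_{i+1}\}$ at $p$, and delete that turn. What remains is a path $\gamma_i$ from $h_{i+1}$ to $h_i$. By properness and the hypothesis on $P$, its interior meets no crossing of $P$.

Virtualizing $p$ joins each $h_i$ to $h_{i+2}$. Using (a) for $E$, we see that

- the four faces at $p$ become the single face $\gamma_0\gamma_1\gamma_2\gamma_3$;
- the two all-$A$ loops at $p$ become the single loop $\gamma_1\gamma_3^{-1}$;
- the two all-$B$ loops at $p$ become the single loop $\gamma_0\gamma_2^{-1}$.

Different crossings of $P$ involve different faces. So $F(D)=F(E)-3v$, while the two extreme states of $D$ have $F(E)-2v$ loops in total. This proves (a′).

**(b′) No state loop of $D$ has exactly one $B$-turn or exactly one $A$-turn.** First, a closed walk in $E$ goes straight an even number of times. To see this, record whether each arrival at a crossing is over or under. Since $E$ is alternating, the next arrival is of the same kind after a turn, and of the opposite kind after a straight passage.

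Now label the edges of $E$ by the all-$A$ loops of $E$, as in (b). Call two labels *partners* if they are the two labels at a crossing of $P$. By the hypothesis on $P$, each label has at most one partner. An $A$-turn preserves the label, and a straight passage through a crossing of $P$ replaces it by its partner.

Suppose a state loop of $D$ has exactly one $B$-turn. Follow the loop from just after that turn to just before it. The label is exchanged with its partner an even number of times, so it ends as it began. But a $B$-turn changes the label, which is a contradiction. The case of one $A$-turn is symmetric.

By (b′) the Lemma applies to $D$. With (a′) and (1), it gives
$$\operatorname{span}(D)=2c(D)+2F(D)+2v-4=4\bigl(c(D)-g(D)+m(D)-1\bigr)+2v.\qquad ∎$$

## 5. Remarks

1. The span of a classical link is divisible by $4$ [6, 10, 12]. So for odd $v$, the diagram in Theorem 2 is not equivalent to a classical diagram. The case $v=1$ is [5, Corollary 1.4].

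2. The condition on faces in Theorem 2 cannot be omitted. Virtualizing two crossings of the standard trefoil diagram gives an unknot diagram with $c=1$, $g=0$ and $m=1$. Its span is $0$, not $8$.

3. A loop with exactly one $B$-turn, at a crossing $q$, exists precisely when switching $S_A$ at $q$ splits a loop in two. The hypothesis of the Lemma is therefore equivalent to pseudo-adequacy in the sense of Okamura and Sakai, and its conclusion is their Theorem 4.2 in [11]. What is new in the Lemma is its formulation in terms of single loops and its proof by (2). The equivalence is not used above.
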